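\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{The Exact Mixing Rate for Set-Indexed Invariance Principles,\\ with Change-Set Detection and Bootstrap\\ for Hilbert Space Valued Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

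\begin{abstract}
Tests for a change on a set of unknown shape rest on an invariance principle for set-indexed partial sums. For independent data, it holds under finite variance and an entropy integral condition. We determine exactly how fast the interlaced maximal correlations $\rho^*(m)$ of a stationary Hilbert space valued random field must decay for this theorem to survive. Any polynomial rate suffices, however slow. For classes with entropy exponent $r<1/2$ no rate is needed, and for $1/2<r<1$ the necessary and sufficient condition is $\log(1/\rho^*(m))/(\log m)^{2-1/r}\to\infty$. Necessity holds already for two-valued fields. The main tool is a Bernstein-type maximal inequality under maximal correlation alone. Under the same conditions, a dependent wild bootstrap is valid for every bandwidth $q\to\infty$ with $q=o(n)$, and it yields consistent tests for change-sets of general shape.
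\end{abstract}

\noindent\emph{Keywords:} change-point detection, dependent wild bootstrap, entropy with inclusion, maximal correlation, set-indexed partial sums.

\noindent\emph{MSC:} 60F17, 60G60, 60E15, 62G09, 62M40.

\section{Introduction}

\subsection{Change-set tests for random fields}

Suppose that a random field is observed on $\{1,\dots,n\}^d$ and that its mean may be different on an unknown subset. Bucchia and Wendler \cite{BW} studied this problem for Hilbert space valued observations, which covers functional data and changes in the marginal distribution. They proved a functional central limit theorem (FCLT) under a maximal correlation condition, with $2+\delta$ moments and a summability condition on the strong mixing coefficients. Their change-sets are rectangles, and they leave other classes of sets aside. A lesion or a polluted area is rarely a rectangle, so one would like to know which classes can be scanned under which dependence conditions.

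This is a question about the FCLT for partial sums indexed by a class of sets. For independent real variables, Bass \cite{Bass} and Alexander and Pyke \cite{AP} showed that it is enough to have finite variance and an integrable square root of the entropy with inclusion. The theory for mixing fields began with Goldie and Greenwood \cite{GG} and Chen \cite{Chen}, who need more than two moments and sufficiently fast polynomial mixing. Dedecker \cite{Ded} reached the entropy integral for bounded fields under a projective criterion, and for $\varphi$-mixing fields with fourth moments under a summability condition. El Machkouri, Voln\'y and Wu \cite{EVW} reached it for bounded functionals of independent fields with summable dependence coefficients. For martingale differences the FCLT can fail under a moment of any given order \cite{EV}. We know of no earlier result that identifies the mixing rate which is actually required.

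The first aim of this paper is to find that rate for the interlaced coefficient $\rho^*$, with finite variance only. If $h$ bounds the entropy with inclusion and satisfies a mild regularity condition, the answer is
\[
\int_{1/m}^1\sqrt{h(\delta)\min\{h(\delta),\log m\}}\,d\delta=o\Big(\sqrt{\log(1/\rho^*(m))}\Big).
\]
The condition does not involve $d$, and every polynomial rate satisfies it.

Maximal correlation is an $L^2$ notion, while chaining over a large class needs bounds of exponential strength. We connect the two by resampling random subsets of the observations repeatedly. This expresses a sum through a forward martingale, a backward martingale and a small remainder. Several ingredients are borrowed. Random splitting of the index set is used in \cite{Bradley92,BS}. Forward--backward martingale decompositions are due to Lyons and Zheng \cite{LZ}; see \cite{NPSS} for discrete time. Running a chain for a time logarithmic in the dimension, in order to pass from a Euclidean norm to another norm, is an idea of Naor \cite{Naor}. Chaining with level-dependent truncation comes from \cite{Bass,Oss}.

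Section 1.2 describes the bootstrap and section 1.3 fixes the notation. The main results are in section 2, examples in section 3 and proofs in section 4.

\subsection{Bootstrap for set-indexed processes}

Let $\I=(0,1]^d$, $\Lambda_n=\{1,\dots,n\}^d$ and $N=n^d$, and let $\lambda$ be Lebesgue measure. The \emph{cell} of a site $k$ is $\prod_{i}((k_i-1)/n,k_i/n]$. For a Borel set $A\subset\I$, let $a_k(A)\in[0,1]$ be the fraction of this cell that lies in $A$. For a stationary field $X$ with mean $\mu$, the usual smoothed partial sum process is
\[
S_n(A)=N^{-1/2}\sum_{k\in\Lambda_n}a_k(A)(X_k-\mu).
\]
Its limit involves an unknown covariance operator. As in \cite{BW}, we use Shao's dependent wild bootstrap \cite{Shao} and set
\[
S_n^\star(A)=N^{-1/2}\sum_{k\in\Lambda_n}a_k(A)V_n(k)(X_k-\bar X_n),
\]
where $\bar X_n$ is the sample mean and $V_n$ is a multiplier field with bandwidth $q$. For rectangles and Gaussian multipliers, consistency is shown in \cite{BW} under $4+2\delta$ moments and $q=o(\sqrt n)$. Our second aim is to prove it for general classes, with two moments and $q=o(n)$. We use multipliers with values $\pm1$.

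\subsection{Notations}

Throughout, $H$ is a real separable Hilbert space and $x\wedge y=\min\{x,y\}$. The letters $c,C$ denote positive constants that may change from line to line and never depend on $n$. For $\sigma$-algebras $\mathcal G,\mathcal G'$, the maximal correlation $\rho(\mathcal G,\mathcal G')$ is the supremum of the correlations between square integrable real variables measurable with respect to $\mathcal G$ and $\mathcal G'$. Random elements stand for the $\sigma$-algebras they generate. With distances in the maximum norm, put
\[
\rho^*(m)=\sup\big\{\rho\big((X_k)_{k\in S},(X_k)_{k\in S'}\big):S,S'\subset\Z^d,\ \dist(S,S')\ge m\big\}.
\]
The field is $\rho^*$-mixing if $\rho^*(m)\to0$. We say that $Y_1,\dots,Y_M$ have \emph{interlaced correlation} at most $\rho$ if any two disjoint subfamilies have maximal correlation at most $\rho$.

Let $\A$ be a class of Borel subsets of $\I$. A \emph{$\delta$-bracket} is a pair of Borel sets $A^-\subset A^+\subset \I$ with $\lambda(A^+\setminus A^-)\le\delta^2$. It covers $A$ if $A^-\subset A\subset A^+$. The class has \emph{entropy at most $h$} if, for each $\delta\in(0,1]$, it is covered by at most $e^{h(\delta)}$ such brackets. The case $h(\delta)=C\delta^{-2r}$ is called entropy exponent $r$.

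\begin{defi}
A nonincreasing function $h:(0,1]\to[1,\infty)$ is \emph{admissible} if $\int_0^1\sqrt{h(\delta)}\,d\delta<\infty$ and $\delta\log(1/\delta)\sqrt{h(\delta)}$ is nondecreasing near zero.
\end{defi}

The first requirement is the condition of \cite{AP,Bass}. The second is a regularity assumption on the bound $h$. We write $C(\A,H)$ for the separable Banach space of maps $\A\to H$ that are uniformly continuous for $\lambda(A\triangle B)$, with the supremum norm.

Let $X$ be strictly stationary and $\rho^*$-mixing with $\E\|X_0\|^2<\infty$. By Lemma \ref{known}(b),(d) below,
\[
\ip{\Sigma x,x}=\lim_{m\to\infty}m^{-d}\var\sum_{k\in\Lambda_m}\ip{X_k,x}
\]
defines a positive nuclear operator $\Sigma$. The associated \emph{Brownian motion indexed by $\A$} is the centered Gaussian process $W$ with $\E\ip{W(A),x}\ip{W(B),y}=\lambda(A\cap B)\ip{\Sigma x,y}$.

A \emph{sign multiplier field} with bandwidth $q=q_n$ is a centered $\{-1,1\}$-valued field $V_n$ on $\Lambda_n$, independent of $X$, with $\E V_n(k)V_n(l)=\omega((k-l)/q)$. Here $\omega$ is continuous at zero and vanishes at infinity. An example is the sign of a Gaussian field with covariance $\exp(-\sum_i|k_i-l_i|/q)$.

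\section{Main results}

\subsection{Change-set problem for random fields}

For an admissible $h$, put
\[
\Gamma(m)=\int_{1/m}^1\sqrt{h(\delta)\,\{h(\delta)\wedge\log m\}}\,d\delta .
\]

\begin{theorem}\label{main}
Let $d\ge1$, let $h$ be admissible, and let $(\varrho_m)$ be a nonincreasing sequence in $(0,1]$ that tends to zero. The following are equivalent.
\begin{enumerate}
\item[(a)] For every class $\A$ with entropy at most $h$, every $H$, and every strictly stationary $H$-valued field on $\Z^d$ with $\E\|X_0\|^2<\infty$ and $\rho^*(m)\le\varrho_m$ for all $m$,
\[
S_n\Rightarrow W\quad\text{in }C(\A,H).
\]
\item[(b)] For every such class and every such field with values in $\{-1,1\}$, the sequence $(S_n)$ is tight in $C(\A,\R)$.
\item[(c)] $\Gamma(m)^2=o(\log(1/\varrho_m))$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

Dominated convergence gives $\Gamma(m)^2=o(\log m)$. For $h(\delta)=C\delta^{-2r}$, the integral $\Gamma(m)$ has order $1$, $\log\log m$ or $(\log m)^{1-1/(2r)}$, according as $r<1/2$, $r=1/2$ or $1/2<r<1$. This proves the following.

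\begin{corollary}\label{rates}
If $\varrho_m=O(m^{-\varepsilon})$ for some $\varepsilon>0$, then statement (a) holds for every admissible $h$. If $\int_0^1h<\infty$, it holds without any rate. For $h(\delta)=C\delta^{-2r}$ with $1/2\le r<1$, it holds if and only if
\[
\frac{\log(1/\varrho_m)}{(\log\log m)^2}\to\infty\quad(r=\tfrac12),\qquad
\frac{\log(1/\varrho_m)}{(\log m)^{2-1/r}}\to\infty\quad(\tfrac12<r<1).
\]
\end{corollary}

\begin{remark}
The coefficient in \cite{BW} only involves index sets that are separated in one coordinate. It equals $\rho^*$ for $d=1$ and can be smaller for $d\ge2$. On the other hand, we need neither additional moments nor summable mixing coefficients. The results in \cite{Chen,Ded,EVW,GG} use other measures of dependence and are not special cases of ours.
\end{remark}

Sufficiency rests on the next inequality, which needs neither stationarity nor a lattice. It says that Bernstein's maximal inequality for independent variables remains true when the entropy $p$ is multiplied by a factor $\kappa$.

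\begin{theorem}\label{bern}
Let $Y_1,\dots,Y_M$ be random elements of Polish spaces with interlaced correlation at most $\rho\in(0,1/2]$. Let $p\ge1$, and let $\F$ be a set of at most $e^p$ tuples $\xi=(\xi_1,\dots,\xi_M)$, where $\xi_i$ is a centered $H$-valued function of $Y_i$, $\|\xi_i\|\le b$ and $\sum_i\E\|\xi_i\|^2\le\sigma^2$. If the linear span of $\F$ has dimension at most $D\ge1$, then
\[
\E\max_{\xi\in\F}\Big\|\sum_{i=1}^M\xi_i\Big\|\le C\big(\sigma\sqrt{\kappa p}+b\kappa p\big),\qquad \kappa=1+\frac{\log D}{\log(1/\rho)},
\]
with a universal constant $C$.
\end{theorem}

For weighted sums over $\Lambda_n$ one has $\log D\le p\wedge d\log n$. This is the origin of the minimum in $\Gamma$.

Now suppose that we observe $X'_k=X_k+a_k(A_0)\Delta_n$ for $k\in\Lambda_n$. The change-set $A_0\in\A$, with $0<\lambda(A_0)<1$, and the change $\Delta_n\in H$ are unknown. We test the hypothesis $\Delta_n=0$ with the statistic
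\[
T_n=\sup_{A\in\A}N^{-1/2}\Big\|\sum_{k\in\Lambda_n}\{a_k(A)-\lambda(A)\}X'_k\Big\|.
\]
We may assume $\I\in\A$, since adding this set at worst doubles $h$. The continuous mapping theorem gives the limit under the hypothesis.

\begin{corollary}
Let $X$ and $\A$ be as in Theorem \ref{main}(a), and assume (c). If $\Delta_n=0$, then $T_n\Rightarrow T=\sup_{A\in\A}\|W(A)-\lambda(A)W(\I)\|$.
\end{corollary}

As in \cite{BW}, a Cram\'er--von Mises statistic arises by mapping a vector valued observation $y$ to $\one\{y\le\cdot\}$ in a weighted $L^2$ space. This map is bounded and does not increase $\rho^*$, so no moment condition is then required.

\subsection{Dependent wild bootstrap for change-set detection}

\begin{theorem}\label{boot}
Let $X$ and $\A$ be as in Theorem \ref{main}(a), and assume (c). Let $V_{n,1},\dots,V_{n,K}$ be independent copies of a sign multiplier field, jointly independent of $X$, with $q\to\infty$ and $q=o(n)$. Then
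\[
(S_n,S^\star_{n,1},\dots,S^\star_{n,K})\Rightarrow(W,W_1,\dots,W_K)\quad\text{in }C(\A,H)^{K+1},
\]
where the $K+1$ limit processes are independent and have the same law.
\end{theorem}

Define $T^\star_{n,l}$ like $T_n$, with $X'_k$ replaced by $V_{n,l}(k)(X'_k-\bar X'_n)$. Fix $\alpha\in(0,1)$ and $K$ such that $\alpha(K+1)$ is an integer. Reject the hypothesis when $\#\{l:T^\star_{n,l}\ge T_n\}<\alpha(K+1)$.

\begin{corollary}\label{test}
Let the assumptions of Theorem \ref{boot} hold and let $\Sigma\ne0$. The rejection probability tends to $\alpha$ if $\Delta_n=0$, and to $1$ if $n^{d/2}\|\Delta_n\|\to\infty$.
\end{corollary}

This detection rate cannot be improved even for independent Gaussian noise and a known change-set.

\section{Examples}

Table \ref{tab} combines Theorem \ref{main} with classical entropy bounds; see \cite[Chapter 8]{Dudley} for convex sets and smooth boundaries. Subgraphs are those of a bounded set of $\gamma$-H\"older functions of $d-1\ge1$ variables, and we abbreviate $s=\gamma/(d-1)$.

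\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Class & order of $h(\delta)$ & $\log(1/\rho^*(m))$ must outgrow\\
\midrule
rectangles, balls & $\log(1/\delta)$ & $1$ (no rate)\\
subgraphs, $s>2$ & $\delta^{-2/s}$ & $1$ (no rate)\\
convex sets, $d=2$ & $\delta^{-1}$ & $(\log\log m)^2$\\
subgraphs, $1<s<2$ & $\delta^{-2/s}$ & $(\log m)^{2-s}$\\
nearly critical classes, $b>2$ & $\delta^{-2}(\log(1/\delta))^{-b}$ & $(\log m)(\log\log m)^{2-b}$\\
\bottomrule
\end{tabular}
\caption{Condition (c) for some entropy bounds.}\label{tab}
\end{table}

For examples of fields, take a stationary Gaussian field with continuous spectral density $f>0$. Maximal correlations in a Gaussian system are linear correlations \cite{KR}. The covariance of two linear forms whose supports are at distance at least $m$ does not change if a trigonometric polynomial $P$ of degree less than $m$ in each variable is subtracted from $f$. Hence $\rho^*(m)\le\inf_P\|f-P\|_\infty/\min f$. If $f$ is H\"older continuous of any order, the rate is polynomial. Our results then apply to every square integrable $H$-valued function of the field value and to every admissible $h$. Such fields need not have absolutely summable covariances, which the assumptions of \cite{BW,EVW} imply. The autoregressive field simulated in \cite{BW} is also included. For $\rho^*$-mixing rates of spin systems, see \cite{Peyre}.

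\subsection{Conclusion}

Under any polynomial $\rho^*$-mixing rate, the moment and entropy conditions of the independent case suffice, up to the regularity of $h$. Condition (c) is sharp over all classes with a given entropy bound. We do not claim that it is necessary for a particular class, such as the convex sets. Whether the criterion extends to the coefficient of \cite{BW} for $d\ge2$ remains open.

\section{Proofs}

\subsection{Preliminary results}

We first collect the known facts on maximal correlation that we use.

\begin{lemma}\label{known}
\begin{enumerate}
\item[(a)] If $Y_1,\dots,Y_M$ have interlaced correlation at most $\rho<1$ and $\xi_i$ is a centered square integrable $H$-valued function of $Y_i$, then
\[
\frac{1-\rho}{1+\rho}\sum_i\E\|\xi_i\|^2\le\E\Big\|\sum_i\xi_i\Big\|^2\le\frac{1+\rho}{1-\rho}\sum_i\E\|\xi_i\|^2 .
\]
\item[(b)] If $X$ is $\rho^*$-mixing and $Z_k$ is a centered $H$-valued function of $X_k$, then finite sums satisfy
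$\E\|\sum Z_k\|^s\le C\{\sum\E\|Z_k\|^s+(\sum\E\|Z_k\|^2)^{s/2}\}$ for $s=2,4$. The constant depends only on $d$ and $\rho^*(\cdot)$.
\item[(c)] For countably many independent pairs $(U_i,U'_i)$, one has $\rho((U_i)_i,(U'_i)_i)=\sup_i\rho(U_i,U'_i)$.
\item[(d)] A real, stationary, square integrable, $\rho^*$-mixing field has a continuous spectral density.
\end{enumerate}
\end{lemma}

Parts (a) and (d) are in \cite{Bradley92}; the Hilbert space case of (a) follows coordinatewise. Part (b) is contained in \cite[Lemma 1]{BW}. Part (c) is the Cs\'aki--Fischer theorem, see \cite[Section 5]{Bradley05}.

The next lemma is the core of Theorem \ref{bern}.

\begin{lemma}\label{symm}
In the setting of Theorem \ref{bern}, put $v=\E\max_{\xi\in\F}\sum_i\|\xi_i\|^2$. Then $\E\max_{\xi\in\F}\|\sum_i\xi_i\|\le C\sqrt{\kappa pv}$ with a universal $C$.
\end{lemma}

\begin{proof}
\emph{The chain.} Let $T=2+\lfloor\log D/\log(1/\rho)\rfloor\le2\kappa$. Independently for each $i$, let $(z_{t,i})_{0\le t\le T}$ be the stationary Markov chain on $\{0,1\}$ that always moves from $1$ to $0$, and moves from $0$ to $1$ with probability $1/2$. It is reversible and $\Pr(z_{t,i}=1)=1/3$. Consecutive sets $I_t=\{i:z_{t,i}=1\}$ are disjoint.

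Given all these sets, draw $Y^{(0)}$ from the law $\pi$ of $(Y_1,\dots,Y_M)$. For $t=1,\dots,T-1$, obtain $Y^{(t)}$ from $Y^{(t-1)}$ by keeping the coordinates in $I_t$ and redrawing the others from their conditional law under $\pi$. This kernel is $\pi$-reversible. It acts on $L^2(\pi)$ as the conditional expectation $P_t$ given the coordinates in $I_t$. Hence every $Y^{(t)}$ has law $\pi$, and the law of the whole system is invariant under the reversal $I_t\mapsto I_{T-t}$, $Y^{(t)}\mapsto Y^{(T-1-t)}$.

Write $\xi_i^{(t)}$ for $\xi_i$ evaluated at $Y_i^{(t)}$, and put
\[
U(\xi)=\sum_{t=0}^{T-1}\sum_i(2z_{t+1,i}+z_{t,i}-1)\xi_i^{(t)},\qquad
U'(\xi)=\sum_{t=0}^{T-1}\sum_i(2z_{t,i}+z_{t+1,i}-1)\xi_i^{(t)}.
\]
By reversal, the processes $U$ and $U'$ have the same law. The coefficients of $U-U'$ are $z_{t+1,i}-z_{t,i}$, and $\xi_i^{(t)}=\xi_i^{(t-1)}$ for $i\in I_t$. So $U-U'$ telescopes to $\sum_{i\in I_T}\xi_i^{(T-1)}-\sum_{i\in I_0}\xi_i^{(0)}$. Since $I_0$ is independent of $Y^{(0)}$,
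\begin{equation}\label{dec}
\frac13\sum_i\xi_i^{(0)}=\E\big[U'(\xi)-U(\xi)\mid Y^{(0)}\big]+R\xi,\qquad
R\xi=\E\Big[\sum_{i\in I_T}\xi_i^{(T-1)}\Bigm|Y^{(0)}\Big].
\end{equation}

\emph{The remainder.} The function $R\xi$ is the average over the sets of $P_1\cdots P_{T-1}\sum_{i\in I_T}\xi_i$. Each $P_t$ is applied to a centered function of the coordinates in $I_{t+1}$, so it multiplies the $L^2$ norm by at most $\rho$. With $|\xi|^2=\sum_i\E\|\xi_i\|^2$, Lemma \ref{known}(a) gives $\E\|R\xi\|^2\le3\rho^{2(T-1)}|\xi|^2$ on the span of $\F$. Let $(e_s)$ be an orthonormal basis of this span for $|\cdot|$. For $\xi\in\F$ we have $|\xi|^2\le v$, and therefore $\|R\xi\|^2\le v\sum_s\|Re_s\|^2$. Thus
\[
\E\max_{\xi\in\F}\|R\xi\|\le\sqrt{3vD}\,\rho^{T-1}\le\sqrt{3v}.
\]

\emph{The martingale.} The system can be generated in the order $I_0,Y^{(0)},I_1,Y^{(1)},\dots$ Given everything up to $Y^{(t)}$, the coefficients $2z_{t+1,i}+z_{t,i}-1$ vanish for $i\in I_t$ and are independent fair signs otherwise. For a fair sign $\varepsilon$ and $x,y\in H$, convexity of $u\mapsto\cosh\sqrt u$ gives $\E\cosh\|x+\varepsilon y\|\le\cosh\|x\|\cosh\|y\|$ (compare \cite{Pin}). Applying this term by term, we get for $s>0$
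\[
\E\Big[\cosh(s\|U(\xi)\|)\exp\Big(-\frac{s^2}2\sum_{t,i}\|\xi_i^{(t)}\|^2\Big)\Big]\le1.
\]
Summing over $\F$ and using Jensen's inequality yields $s\,\E\max_\xi\|U(\xi)\|\le p+\log2+s^2Tv/2$. Optimizing in $s$ gives $\E\max_\xi\|U(\xi)\|\le2\sqrt{pTv}$. The lemma now follows from \eqref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bern}]
The real tuples $(\|\xi_i\|^2-\E\|\xi_i\|^2)_i$ are quadratic in $\xi$, so they span a space of dimension at most $D^2$. The square of the $i$th entry is at most $b^2(\|\xi_i\|^2+\E\|\xi_i\|^2)$. Lemma \ref{symm} applied to these tuples gives
$v\le\sigma^2+Cb\sqrt{\kappa p(v+\sigma^2)}$. Hence $v\le C(\sigma^2+b^2\kappa p)$. Now apply Lemma \ref{symm} to $\F$ itself.
\end{proof}

From now on $h$ is admissible, and we write
\[
\ell(x)=\log(1/\varrho_{\lfloor x\rfloor}),\qquad\delta_j=2^{-j},\qquad h_j=h(\delta_j),\qquad\alpha_j=\delta_j\sqrt{h_j},
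\]
\[
\gamma_j(x)=\alpha_j\sqrt{h_j\wedge x},\qquad G(x)=\sum_{0\le j\le x}\gamma_j(x)\qquad(x\ge1).
\]
Then $\sum\alpha_j<\infty$, and $j\alpha_j$ is nonincreasing from some index $j_*\ge1$ on. Consequently $j\alpha_j\to0$, $h_j\le C4^j$, and $h_j\le h_{j+1}\le4h_j$ for $j\ge j_*$. The function $G\ge1$ is nondecreasing.

\begin{lemma}\label{calc}
For large $x$ and all $j\ge x$, we have $\alpha_j\le CG(x)/(j\sqrt x)$. For every $a>1$, $G(ax)\le C_aG(x)$. Moreover $\Gamma(m)\asymp G(\log m)$.
\end{lemma}

\begin{proof}
Distinguishing the cases $h_i\ge x$ and $h_i<x$ gives $\sqrt x\,\alpha_i\le\gamma_i(x)+x\delta_i$. Summation over $x/2\le i\le x$ gives $x^{3/2}\alpha_{\lfloor x\rfloor}\le CG(x)$. Since $j\alpha_j\le x\alpha_{\lfloor x\rfloor}$, the first claim follows. It implies the second, because $G(ax)\le\sqrt a\,G(x)+\sqrt{ax}\sum_{x<j\le ax}\alpha_j$. Dyadic splitting of the integral gives $G(\log m)/2\le\Gamma(m)\le G(2\log m)$ for large $m$.
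\end{proof}

In the next three lemmas, $X$ is as in Theorem \ref{main}(a) and $\mu=0$. Constants may depend on $d$, $h$, $(\varrho_m)$ and the law of $X$.

Theorem \ref{bern} will be applied to sums over large cubes. With only two moments, truncating single observations would lose a factor equal to the volume of a cube. We therefore truncate according to a \emph{local magnitude} $w_k$. For $i\ge0$ let $\tau_i=2^{2^i}$ and $m_i=\lfloor\tau_i^{1/d}\rfloor$. Tile $\Z^d$ by cubes of side $m_i$, and let $Q_i(k)$ be the cube containing $k$. Put
\[
y_{i,k}=\|X_k\|\one\{\tau_i<\|X_k\|\le\tau_{i+1}\},\qquad
w_k=\begin{cases}\|X_k\|&\text{if }\|X_k\|\le2,\\ \sum_{l\in Q_i(k)}y_{i,l}&\text{if }y_{i,k}>0.\end{cases}
\]
Then $w_k\ge\|X_k\|$, and $w_k\le\tau_i^3$ when $y_{i,k}>0$.

\begin{lemma}\label{trunc}
\begin{enumerate}
\item[(a)] $\sup_k\E\|X_k\|\one\{w_k>B\}=o(1/B)$ as $B\to\infty$.
\item[(b)] Let $B$ be large and $p\ge1$. Let $Z$ be the field $X_k\one\{w_k\le B\}$, or the field of its norms. Let $F$ be a set of at most $e^p$ vectors $f\in[-1,1]^{\Lambda_n}$ with $\sum f_k^2\le s^2$. Then
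\[
\E\max_{f\in F}\Big\|\sum_kf_k(Z_k-\E Z_k)\Big\|\le C(s\sqrt{\kappa p}+B\kappa p),\qquad\kappa=1+\frac{p\wedge\log n}{\ell(B^{1/(6d)})}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_i=\E y_{i,0}^2$, so that $\sum v_i<\infty$ and $\E y_{i,0}\le v_i/\tau_i$. Each vector of maximum norm less than $m_i$ occurs at least $m_i^d$ times as a difference of points of $\Lambda_{2m_i}$. Nonnegativity, stationarity and Lemma \ref{known}(b) therefore give
\begin{equation}\label{pair}
\sum_{l\in Q_i(k)}\E y_{i,k}y_{i,l}\le m_i^{-d}\,\E\Big(\sum_{l\in\Lambda_{2m_i}}y_{i,l}\Big)^2\le Cv_i+Cm_i^dv_i^2/\tau_i^2\le Cv_i .
\end{equation}
For $B\ge2$ it follows that $\E\|X_k\|w_k\one\{w_k>B\}\le C\sum_{i:\tau_i^3>B}v_i$, which proves (a).

For (b), choose $i$ with $\tau_i\le B^{1/3}<\tau_{i+1}$. If $\|X_k\|\le\tau_i$ then $w_k\le B$, and if $\|X_k\|>\tau_{i+3}$ then $w_k>B$. So $Z_k$ is a sum of four parts, supported on $\{\|X_k\|\le\tau_i\}$ and on $\{y_{i',k}>0\}$ for $i'=i,i+1,i+2$. Use cubes of side $m_i$ for the first part and of side $m_{i'}$ for the others.

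On a cube $Q$, each part is a function of $(X_k)_{k\in Q}$, and its norms add up to at most $B$. Its centered sum with weights $f_k$ thus has norm at most $2B$. This sum has second moment at most $C\sum_{k\in Q}f_k^2$. For the first part this is Lemma \ref{known}(b), and for the others it follows from \eqref{pair} and $2|f_kf_l|\le f_k^2+f_l^2$.

Split the cubes into $2^d$ parity classes. Within a class, distances exceed $m_i\ge\lfloor B^{1/(6d)}\rfloor$. Apply Theorem \ref{bern} to each class, with $D\le e^p\wedge N$.
\end{proof}

\begin{lemma}\label{equi}
Assume (c). For $u\in[-1,1]^{\Lambda_n}$ put $S_n^u(A)=N^{-1/2}\sum_ku_ka_k(A)X_k$. For every $j_0\ge j_*$,
\[
\limsup_{n\to\infty}\ \sup_u\ \E\sup_{\substack{A,A'\in\A\\ \lambda(A\triangle A')\le\delta_{j_0}^2}}\|S_n^u(A)-S_n^u(A')\|\le C\sum_{j\ge j_0}\alpha_j ,
\]
where $C$ does not depend on $j_0$.
\end{lemma}

\begin{proof}
Let $L=\log n$ and $\beta_j=\delta_j\sqrt{N/h_j}$, and let $J$ be the last index with $\beta_J\ge L$. Since $2\le\beta_j/\beta_{j+1}\le4$ for $j\ge j_*$, we have $J\asymp L$ and $\beta_J\le4L$. For $j_0\le j\le J$ put
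\[
\kappa_j=1+\frac{h_j\wedge L}{\ell(\beta_j^{1/(12d)})},\qquad B_j=\beta_j/\sqrt{\kappa_j}.
\]
The $B_j$ decrease. For large $n$ we have $\kappa_j\le L$, and hence $B_j\ge\sqrt{\beta_j}\ge\sqrt L$.

\emph{Step 1.} We claim that
\begin{equation}\label{sum}
\sum_{j=j_0}^J\alpha_j\sqrt{\kappa_j}\le\sum_{j\ge j_0}\alpha_j+o(1).
\end{equation}
Put $x_j=\log\lfloor\beta_j^{1/(12d)}\rfloor$. Then $x_j\to\infty$ uniformly in $j\le J$, and $x_j\ge c(J-j+1)$. By (c) and Lemma \ref{calc},
\[
\alpha_j\sqrt{\kappa_j}\le\alpha_j+o(1)\,\gamma_j(L)/G(x_j)
\]
uniformly in $j$. So it suffices to bound $\sum_j\gamma_j(L)/G(x_j)$. For $j\le J/2$ we have $x_j\ge cL$, hence $G(x_j)\ge cG(J+L)$, and these terms have a bounded sum. For $j>J/2$, the first claim of Lemma \ref{calc} with $x=x_j\wedge j$ gives
\[
\frac{\gamma_j(L)}{G(x_j)}\le\frac{C\sqrt L}{j\sqrt{x_j\wedge j}}\le\frac{C}{\sqrt{L(J-j+1)}}.
\]
These terms also have a bounded sum, and \eqref{sum} follows.

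\emph{Step 2.} Let $Z_k^j=X_k\one\{w_k\le B_j\}$ for $j\le J$, and $Z^{J+1}=0$. Consider at most $e^{2h_j}$ vectors $f\in[-1,1]^{\Lambda_n}$ with $\sum f_k^2\le5N\delta_j^2$. Since $N^{-1/2}B_j\kappa_jh_j=\alpha_j\sqrt{\kappa_j}$, Lemma \ref{trunc}(b) gives
\begin{equation}\label{level}
N^{-1/2}\,\E\max_f\Big\|\sum_kf_k(Z_k^j-\E Z_k^j)\Big\|\le C\alpha_j\sqrt{\kappa_j}.
\end{equation}
The same holds with $\|Z_k^j\|$ in place of $Z_k^j$. We will use this together with the bound $\sum_k\{a_k(A)-a_k(A')\}^2\le N\lambda(A\triangle A')$.

\emph{Step 3.} For each $j$, assign to each $A\in\A$ a $\delta_j$-bracket $(A_j^-,A_j^+)$ from a cover of size at most $e^{h_j}$. For a field $Z$ write $S[Z](A)=N^{-1/2}\sum_ku_ka_k(A)(Z_k-\E Z_k)$. Summation by parts gives
\begin{align*}
S_n^u(A)={}&S[X-Z^{j_0}](A)+S[Z^{j_0}](A_{j_0}^-)+\sum_{j=j_0+1}^J\big\{S[Z^j](A_j^-)-S[Z^j](A_{j-1}^-)\big\}\\
&+\sum_{j=j_0}^JS[Z^j-Z^{j+1}](A\setminus A_j^-).
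\end{align*}
For fixed $j_0$ we have $B_{j_0}\asymp\sqrt N$. The expected supremum of the first term therefore tends to zero, by Lemma \ref{trunc}(a). The bound \eqref{level} applies to the difference of the second terms for $A$ and $A'$, and to each summand of the third term.

For the last sum put $\zeta_k=\|Z_k^j-Z_k^{j+1}\|=\|Z_k^j\|-\|Z_k^{j+1}\|$. The norm of the $j$th summand is at most
\[
N^{-1/2}\sum_ka_k(A_j^+\setminus A_j^-)(\zeta_k-\E\zeta_k)+2\sqrt N\delta_j^2\max_k\E\zeta_k .
\]
The random part is covered by \eqref{level} at level $j$ and, if $j<J$, at level $j+1$. For $j<J$, Lemma \ref{trunc}(a) bounds the other part by $C\sqrt N\delta_{j+1}^2/B_{j+1}=C\alpha_{j+1}\sqrt{\kappa_{j+1}}$. For $j=J$ it is at most $C\sqrt N\delta_J^2=C\alpha_J\beta_J\le CJ\alpha_J\to0$. All bounds are uniform in $u$, and \eqref{sum} completes the proof.
\end{proof}

\begin{lemma}\label{clt}
Let $f_k=f_{n,k}$ be uniformly bounded vectors in a fixed finite-dimensional subspace of $H$, with $f_k=0$ outside $\Lambda_n$. Suppose that
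\begin{equation}\label{slow}
N^{-1}\sum_k\|f_{k+e}-f_k\|^2\to0\ \text{ for each coordinate vector }e,\qquad N^{-1}\sum_k\ip{\Sigma f_k,f_k}\to\sigma^2 .
\end{equation}
Then $U_n=N^{-1/2}\sum_k\ip{f_k,X_k}\Rightarrow\mathcal N(0,\sigma^2)$.
\end{lemma}

\begin{proof}
Fix $g<m$ and tile $\Z^d$ by cubes $Q$ of side $m$. Replace $f_k$ by its value $f_Q$ at the lowest corner of its cube, and keep only the lower subcube of side $m-g$. By Lemma \ref{known}(b) and \eqref{slow}, this changes $U_n$ by $O(\sqrt{g/m})+o(1)$ in $L^2$. By Lemma \ref{known}(a), for large $g$ the new sum has variance
\[
\{1+O(\varrho_g)\}\,N^{-1}\sum_Q\var\sum_{k\in\Lambda_{m-g}}\ip{f_Q,X_k}.
\]
Letting $n$, then $m$, then $g$ tend to infinity shows that $\var U_n\to\sigma^2$.

It remains to show that $\E e^{itU_n}-\exp(-t^2\var U_n/2)\to0$ for each $t$. By truncation and Lemma \ref{known}(b), we may assume for this that $X$ is bounded. Cut $\Lambda_n$ into $R$ slabs of width at most $n/R$, separated by gaps of width of order $\sqrt n$. The gaps are negligible in $L^2$. For fixed $R$, the slab sums have interlaced correlation $o(1)$. Hence their characteristic functions multiply, and their variances add, up to $o(1)$. Their fourth moments are $O(R^{-2})$ by Lemma \ref{known}(b). Taylor expansion now bounds the difference above by $O(R^{-1/2})+o(1)$, and $R$ is arbitrary.
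\end{proof}

The last lemma is needed for the counterexample. It shows that rare signals with geometric tails have small maximal correlation with their noisy observation.

\begin{lemma}\label{channel}
Let $0<\theta\le1/5$. Let $\xi_1,\dots,\xi_M$ be independent and integer valued, with $\Pr(\xi_x=s)=\Pr(\xi_x=-s)=\theta^s/(2M)$ for $s\ge1$. Let $v_1,\dots,v_M$ be vectors in a Euclidean space with $\|v_x\|^2\le\ell$, and let $Y=\sum_x\xi_xv_x+g$, where $g$ is an independent standard Gaussian vector. Then $\rho(\xi,Y)^2\le4\theta e^{\ell}$.
\end{lemma}

\begin{proof}
Let $f(Y)$ have mean zero and variance one. Put $F(z)=\E[f(Y)\mid\xi=z]$, $F_2(z)=\E[f(Y)^2\mid\xi=z]$ and $\pi(z)=\Pr(\xi=z)$. We must bound $\E F(\xi)^2$.

Suppose that $z'$ arises from $z$ by moving one nonzero coordinate one step towards zero. The likelihood ratio of the two conditional laws of $Y$ has second moment at most $e^\ell$. So $F(z)^2\le e^\ell F_2(z')$ by the Cauchy--Schwarz inequality. Average this over the nonzero coordinates of $z$, multiply by $\pi(z)$, and sum over $z\ne0$.

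A given $z'$ receives total weight at most $\theta\pi(z')$ from those $z$ with the same support. There are at most $2M$ other contributing $z$, and each has $\pi(z)\le\theta\pi(z')/M$. Therefore $\E F(\xi)^2\one\{\xi\ne0\}\le3\theta e^\ell$. Finally, $\E F(\xi)=0$ and $\Pr(\xi\ne0)\le1/4$ give $\pi(0)F(0)^2\le\frac13\E F(\xi)^2\one\{\xi\ne0\}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{boot} and of (c)$\Rightarrow$(a) in Theorem \ref{main}]
Assume $\mu=0$. Put $V_{n,0}\equiv1$ and $\tilde S_{n,l}=S_n^{V_{n,l}}$ for $0\le l\le K$. For $l\ne l'$ and nonrandom $|z_k|\le1$,
\begin{equation}\label{lln}
\E\Big(N^{-1}\sum_{k\in\Lambda_n}z_kV_{n,l}(k)V_{n,l'}(k)\Big)^2\le N^{-1}\sum_{\|u\|_\infty<n}|\omega(u/q)|\to0,
\end{equation}
because $q=o(n)$ and $\omega$ vanishes at infinity.

A linear form $\sum_{l,s}\ip{\tilde S_{n,l}(A_s),x_{l,s}}$ is of the type in Lemma \ref{clt}, with
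\[
f_k=\sum_{l,s}V_{n,l}(k)a_k(A_s)x_{l,s}.
\]
The step function that equals $a_k(A)$ on the cell of $k$ converges to $\one_A$ in $L^2$. Hence $N^{-1}\sum_k a_k(A)a_k(A')\to\lambda(A\cap A')$ and $N^{-1}\sum_k\{a_{k+e}(A)-a_k(A)\}^2\to0$. Also $V_{n,l}^2=1$ and $\E\{V_{n,l}(k+e)-V_{n,l}(k)\}^2\le2-2\omega(e/q)\to0$. Together with \eqref{lln}, this shows that \eqref{slow} holds in probability, with
\[
\sigma^2=\sum_l\sum_{s,s'}\lambda(A_s\cap A_{s'})\ip{\Sigma x_{l,s},x_{l,s'}}.
\]
Every subsequence has a further subsequence on which \eqref{slow} holds almost surely. Conditioning on the multipliers and applying Lemma \ref{clt} shows that the linear form has the required Gaussian limit.

For an orthogonal projection $\Pi$ on $H$, Lemma \ref{known}(b) gives $\E\|\Pi\tilde S_{n,l}(A)\|^2\le C\E\|\Pi X_0\|^2$. So each $\tilde S_{n,l}(A)$ is tight in $H$. Lemma \ref{equi}, applied conditionally with $u=V_{n,l}$, gives asymptotic equicontinuity. Hence $(\tilde S_{n,0},\dots,\tilde S_{n,K})$ converges in $C(\A,H)^{K+1}$ to $K+1$ independent copies of $W$. The case $K=0$ is statement (a).

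Since $\A$ is totally bounded for $\lambda(A\triangle A')$, \eqref{lln} with $l'=0$ implies, for $l\ge1$,
\begin{equation}\label{ulln}
\sup_{A\in\A}\Big|N^{-1}\sum_ka_k(A)z_kV_{n,l}(k)\Big|\to0\quad\text{in probability}.
\end{equation}
As $\sqrt N\bar X_n$ is tight, it follows that $S^\star_{n,l}-\tilde S_{n,l}\to0$ uniformly in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{test}]
The limit $T$ is the norm of a nonzero centered Gaussian element of a separable Banach space. Its distribution function vanishes at zero, and it is positive and log-concave on $(0,\infty)$. It is therefore continuous. Under the hypothesis, the rank of $T_n$ among the $K+1$ statistics is thus asymptotically uniform, by Theorem \ref{boot}.

Under the alternative, taking $A=A_0$ gives
\[
T_n\ge\sqrt N\|\Delta_n\|\{\lambda(A_0)-\lambda(A_0)^2-o(1)\}-O_{\Pr}(1).
\]
On the other hand, \eqref{ulln} with $z_k=a_k(A_0)-\lambda(A_0)$ gives $T^\star_{n,l}=O_{\Pr}(1)+o_{\Pr}(\sqrt N\|\Delta_n\|)$.
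\end{proof}

Clearly (a) implies (b). It remains to prove the following implication.

\begin{proof}[Proof of (b)$\Rightarrow$(c) in Theorem \ref{main}]
Suppose that (c) fails. By Lemma \ref{calc} there are $n_1<n_2<\cdots$ with $G(\log n_i)^2\ge c\,\ell(n_i)$. We build the field and the class in stages $i=1,2,\dots$, and we thin the sequence whenever a property is needed that holds for large $n_i$. Within a stage write $n=n_i$, $L=\log n$ and $\ell=\ell(n)$. We have $\ell\to\infty$, and $\ell=o(L)$ because $G(L)^2=o(L)$. So we may assume $\ell\ge2$ and $L\ge200\ell$. Constants do not depend on the stage.

\emph{Step 1: levels.} Call $j$ a \emph{record} if $h_j\ge(3/2)^{j-j'}h_{j'}$ for all $j'\le j$. If $j'$ is the last record not exceeding $j$, then $h_j\le(3/2)^{j-j'}h_{j'}$, and so $\gamma_j(L)\le(3/4)^{j-j'}\gamma_{j'}(L)$. Hence the records carry at least a quarter of the sum $\sum_{j\le L/6}\gamma_j(L)$, which is at least $G(L/6)\ge c\sqrt\ell$. The levels with $h_j<200\ell$ contribute at most $\sum_j\alpha_j\sqrt{h_j\wedge200\ell}=o(\sqrt\ell)$. Let $\J=\J_i$ be the set of records $j\le L/6$ with $h_j\ge200\ell$. Then
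\begin{equation}\label{mass}
\sum_{j\in\J}\gamma_j(L)\ge c\sqrt\ell .
\end{equation}
Since $\min\J_i\to\infty$, we may assume that the sets $\J_i$ are disjoint. For $j\in\J$ put
\[
K_j=\lceil h_j/L\rceil,\qquad p_j=h_j/K_j,\qquad R_j=\lfloor e^{p_j/10}\rfloor,\qquad b_j=\lfloor n\delta_j^2/(8K_j)\rfloor .
\]
Then $100\ell\le(h_j\wedge L)/2\le p_j\le L$ and $\sum_{j\in\J}R_j\le n^{1/9}$. Also $b_j\ge\sqrt n$, because $K_j/\delta_j^2\le C16^{L/6}=o(\sqrt n)$. Let
\[
Q_j=\{0,\dots,b_j-1\}\times\{0,\dots,\lfloor n/3\rfloor-1\}^{d-1},\qquad M_j=\#Q_j .
\]
We have $M_j\ge cN\delta_j^2/K_j$ and $M_j\ge cN/\sqrt n$.

\emph{Step 2: waveforms.} For each $j\in\J_i$ choose $R_j$ frequencies $\nu$ in the interval $(1+2^{-i},1+2^{1-i})$. After thinning, all frequencies of stage $i$ can be taken at distance at least $n_i^{-1/8}$ from each other and from the endpoints. For a frequency $\nu$ of level $j$, define functions on $\Z^d$ by
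\[
\psi_\nu(k)=M_j^{-1}\one_{Q_j}(k)\cos(\nu k_1),\qquad\varphi_\nu=\sqrt{M_j}\,\psi_\nu,\qquad u_\nu=\psi_\nu*\varphi_\nu .
\]
Then $\|\varphi_\nu\|_2\le1$, $\|u_\nu\|_2\le1$, $\|u_\nu\|_\infty\le M_j^{-1/2}$ and $\|u_\nu\|_1\le M_j^{1/2}$. The support of $u_\nu$ lies in $Q_j+Q_j$. Summing geometric series shows that the Fourier transform $\hat\psi_\nu$ equals $1/2+O(1/b_j)$ at $(\nu,0,\dots,0)$. Hence
\begin{equation}\label{peak}
\Big|\sum_ku_\nu(k)e^{\mathrm i\nu k_1}\Big|\ge\sqrt{M_j}/5 .
\end{equation}
In the same way, $|\hat\psi_\nu(\vartheta)|\le1\wedge\{\pi/(b_jD_\nu)\}$, where $D_\nu=\dist(\vartheta_1,\pm\nu+2\pi\Z)$. For given $\vartheta$, at most one frequency among all stages has $D_\nu<n_i^{-1/8}/2$, where $i$ is its stage. So, after thinning,
\begin{equation}\label{bessel}
\sum_{\text{all }\nu}|\hat\psi_\nu(\vartheta)|^2\le1+4\pi^2\sum_in_i^{1/9+1/4-1}\le2 .
\end{equation}

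\emph{Step 3: the field.} In each stage put $\theta=e^{-3\ell}$ and $\eta=(2^{-d-1}\ell)^{1/2}$. Let $\xi_{\nu,x}$, for all frequencies $\nu$ and all $x\in\Z^d$, be independent with the law in Lemma \ref{channel}. Here $\theta$ belongs to the stage of $\nu$, and $M=M_j$ to its level. Let $g$ be an independent field of i.i.d.\ standard normal variables, and set
\[
U^{(i)}_k=\eta\sum_{\nu\text{ of stage }i}\ \sum_x\xi_{\nu,x}u_\nu(k-x),\qquad X_k=\sign\Big(g_k+\sum_iU_k^{(i)}\Big).
\]
For $s=2,4$ we have $\eta^s\E\xi_{\nu,x}^s\le C/M_j$. The bounds on $u_\nu$, on $M_j$ and on the number of frequencies then give
\[
\E(U_0^{(i)})^2\le Cn^{11/18}/N,\qquad\E(U_0^{(i)})^4\le C(n^{11/18}/N)^2 .
\]
Thus we may assume $\sum_i\E(U_0^{(i)})^2\le1$, and
\begin{equation}\label{third}
\sqrt N\,\E|U_0^{(i)}|^3\le Cn^{11/12}/N\to0 .
\end{equation}
The field $X$ is strictly stationary and $\{-1,1\}$-valued, and it is centered by symmetry.

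\emph{Step 4: the mixing rate.} Fix $i$ and consider the frequencies of the stages $i'\ge i$. For such a $\nu$, of level $j$, tile $\Z^d$ by a grid of translates $P$ of $Q_j$ and set
\[
Y_{\nu,P}=\eta\sum_{x\in P}\xi_{\nu,x}\varphi_\nu(\cdot-x)+2^{-(d+1)/2}g_{\nu,P}.
\]
Here the $g_{\nu,P}$ are independent standard Gaussian vectors supported on $P+Q_j$, and $\eta$ belongs to the stage of $\nu$. By Lemma \ref{channel}, the squared maximal correlation of $(\xi_{\nu,x})_{x\in P}$ and $Y_{\nu,P}$ is at most $4e^{-2\ell(n_{i'})}\le\varrho_{n_i}$. By Lemma \ref{known}(c), the same bound holds between the family $\xi$ of all these $\xi_{\nu,x}$ and the family of all $Y_{\nu,P}$.

The field $\sum_\nu\psi_\nu*\sum_PY_{\nu,P}$ equals $\sum_{i'\ge i}U^{(i')}$ plus a Gaussian field independent of $\xi$. For each $\nu$, every site lies in at most $2^d$ of the sets $P+Q_j$. So by \eqref{bessel} the covariance operator of this Gaussian field is at most the identity, and adding a further independent Gaussian field turns it into white noise. Consequently $Z=g+\sum_{i'\ge i}U^{(i')}$ satisfies $\rho(\xi,Z)^2\le\varrho_{n_i}$.

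Given $\xi$, the sites of $Z$ are independent. For centered functions $f,f'$ of disjoint sets of sites, it follows that
\[
|\E ff'|=\big|\E\big[\E(f\mid\xi)\,\E(f'\mid\xi)\big]\big|\le\varrho_{n_i}\|f\|_2\|f'\|_2 .
\]
The field $\sum_{i'<i}U^{(i')}$ is independent of $Z$, and its restrictions to two sets at distance more than $n_{i-1}$ are independent (put $n_0=0$). Lemma \ref{known}(c) now shows that $X$ satisfies $\rho^*(m)\le\varrho_{n_i}\le\varrho_m$ for $n_{i-1}<m\le n_i$.

The same argument shows that the sites of $Z^{(i)}=g+\sum_{i'\ne i}U^{(i')}$ have interlaced correlation at most $\varrho_{n_1}\le1/2$. We will use this in Step 7.

\emph{Step 5: the class.} In stage $i$, identify a set of sites of $\Lambda_n$ with the union of their cells. For $j\in\J_i$, the slab $\{t\in\I:\delta_{j+1}^2<t_1\le\delta_j^2\}$ contains $K_j$ disjoint lattice boxes of shape $2b_j\times n\times\dots\times n$. We call them \emph{slots}. In each slot fix a translate $P$ of $Q_j$ such that $P+Q_j$ lies in the slot. For each frequency $\nu$ of level $j$, divide the slot into $100$ \emph{pieces}, according to which of $100$ equal arcs contains $e^{\mathrm i\nu k_1}$. Let $\A$ consist of all unions that take at most one piece from each slot, over all levels and stages. In particular $\emptyset\in\A$.

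At level $j$ there are at most $(1+100R_j)^{K_j}\le e^{h_j/3}$ choices. Let $\delta_{j+1}<\delta\le\delta_j$ for any $j\ge0$. We obtain a $\delta$-bracket by fixing the choices at the levels up to $j$ and adding $\{t_1\le\delta_{j+1}^2\}$ to the upper set. All levels in use are records, so the logarithm of the number of brackets is at most $\frac13h_j\sum_{s\ge0}(2/3)^s=h_j\le h(\delta)$. Thus $\A$ has entropy at most $h$.

Replacing $e^{\mathrm i\nu k_1}$ by the midpoint of its arc changes a translate of the sum in \eqref{peak} by at most $\pi\sqrt{M_j}/100$. So for each $\nu$ of level $j$ and each $x\in P$, some piece $A$ of the slot satisfies
\begin{equation}\label{piece}
\Big|\sum_{k\in A}u_\nu(k-x)\Big|\ge\sqrt{M_j}/1000 .
\end{equation}

\emph{Step 6: a large sum over a small set.} Fix a stage and write $U=U^{(i)}$. For a real field $f$, let $\|f\|_*$ be the maximum of $N^{-1/2}|\sum_{k\in A}f_k|$ over the sets $A\in\A$ built from this stage only. All these sets have measure at most $\delta_{\min\J}^2$.

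Put $s_j=\lfloor(\log R_j)/(3\ell)\rfloor$. Then $s_j\ge1$ and $s_j\ge cp_j/\ell$. Call a slot of level $j$ \emph{good} if $|\xi_{\nu,x}|\ge s_j$ for some $\nu$ of level $j$ and some $x\in P$. This has probability at least $1-\exp(-R_j\theta^{s_j})\ge1/2$. In each good slot select one such pair $(\nu,x)$, using only the absolute values of the $\xi$'s. Let $U'$ be the part of $U$ that comes from the selected pairs.

Each selected waveform is supported in its own slot. By \eqref{piece}, a good slot of level $j$ therefore has a piece $A$ with
\[
N^{-1/2}\Big|\sum_{k\in A}U'_k\Big|\ge\frac{\eta s_j\sqrt{M_j}}{1000\sqrt N}\ge\frac{c\,\delta_jp_j}{\sqrt{K_j\ell}} .
\]
Call the right side the weight of the slot. By \eqref{mass}, the total weight of all slots is
\[
\frac c{\sqrt\ell}\sum_{j\in\J}\delta_j\sqrt{h_jp_j}\ge\frac c{\sqrt{2\ell}}\sum_{j\in\J}\gamma_j(L)\ge c'>0 .
\]
The good slots carry at least half of it in expectation, and hence at least a quarter with probability at least $1/3$. Keeping only the pieces whose sums have the dominant sign, we get $\Pr(\|U'\|_*\ge c'/8)\ge1/3$.

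Given all absolute values $|\xi_{\nu,x}|$, the field $U-U'$ is symmetric and independent of $U'$. So $2U'-U$ has the same law as $U$. Since $2\|U'\|_*\le\|U\|_*+\|2U'-U\|_*$,
\begin{equation}\label{big}
\Pr(\|U\|_*\ge c'/8)\ge1/6 .
\end{equation}

\emph{Step 7: passage to $X$.} The function $F(y)=\E\sign(Z_0^{(i)}+y)$ is odd. The variable $Z_0^{(i)}$ is a standard normal plus an independent centered variable of variance at most one. So $F'(0)\ge c$ and $|F(y)-F'(0)y|\le C|y|^3$, uniformly in $i$.

Let $\hat A$ be a set attaining $\|U\|_*$, chosen as a function of $U$. Given $U$, the variable $S_n(\hat A)$ has mean $N^{-1/2}\sum_{k\in\hat A}F(U_k)$. By \eqref{third}, the absolute value of this mean is $F'(0)\|U\|_*+o_{\Pr}(1)$. By Step 4 and Lemma \ref{known}(a), the conditional variance is at most $3\lambda(\hat A)\le3\delta_{\min\J}^2\to0$. With \eqref{big} we obtain, for some $c>0$,
\[
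\liminf_{i\to\infty}\Pr\Big(\sup\big\{|S_{n_i}(A)-S_{n_i}(\emptyset)|:A\in\A,\ \lambda(A)\le\delta_{\min\J_i}^2\big\}\ge c\Big)\ge\frac16 .
\]
Since $\delta_{\min\J_i}\to0$, the sequence $(S_n)$ is not tight in $C(\A,\R)$. So (b) fails.
\end{proof}

\end{document}
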